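\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[1]{\renewcommand\theinnerass{#1}\innerass}{\endinnerass}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\P{{\mathcal P}}
\def\L{{\mathcal L}}
\def\S{{\mathcal S}}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\F{{\mathcal F}}
\def\C{{\mathcal C}}
\def\EE{{\mathcal E}}
\newcommand{\avg}{\frac1n\sum_{k=1}^n}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

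\title[Closed-loop convergence with unbounded controls]{Closed-loop convergence for mean field games with unbounded controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the limit points of closed-loop approximate Nash equilibria of $n$-player games with common noise are weak mean field equilibria, without assuming that the action space is compact. No monotonicity, uniqueness, or uniform bound on the strategies is needed, and both volatility coefficients may depend on the state and on the empirical measure. The result contains the convergence theorem of Lacker and Le Flem and answers a question left open there. For unbounded action spaces we require that the cost of control grow at least quadratically, and that the population be able to inflict only bounded harm on a player. Counterexamples show that the quadratic threshold is exact and that the second condition cannot be dropped, even in a linear-quadratic game with a unique mean field equilibrium.
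\end{abstract}

\maketitle

\section{Introduction}

Consider $n$ players whose states $\bm X=(X^1,\ldots,X^n)$ evolve according to
\begin{equation}\label{eq:game}
dX^i_t=b(t,X^i_t,\mu^n_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\mu^n_t)\,dW^i_t+\gamma(t,X^i_t,\mu^n_t)\,dB_t,\qquad \mu^n_t=\avg\delta_{X^k_t}.
\end{equation}
The Brownian motion $W^i$ affects only player $i$, the Brownian motion $B$ affects everyone, and $\sigma$ is invertible. The controls take values in a space $A$ and are of \emph{closed-loop} type: each player sees all the states, and may react to the behavior of any other player. Player $i$ maximizes
\begin{equation}\label{eq:reward}
J^n_i(\alpha^1,\ldots,\alpha^n)=\E\left[\int_0^Tf(t,X^i_t,\mu^n_t,\alpha^i_t)\,dt+g(X^i_T,\mu^n_T)\right].
\end{equation}
The theory of mean field games \cite{LL,HMC} predicts that, for large $n$, a player in equilibrium acts as though her behavior had no effect on $\mu^n$. This leads to the notion of a mean field equilibrium (MFE), a random measure flow $\mu$ which equals the conditional law of a state controlled optimally against $\mu$. The MFE is called \emph{weak} when $\mu$ is allowed to contain more randomness than $B$, as in \cite{CDL}.

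\subsection{The convergence problem}
The problem is to decide whether the flows $\mu^n$ of $\epsilon_n$-Nash equilibria, with $\epsilon_n\to0$, accumulate only at MFE. For open-loop equilibria this was shown by Fischer \cite{Fischer} and Lacker \cite{Lacker16}, and an unbounded action space can be handled there by assuming that $f$ is coercive.

Closed-loop equilibria are harder, because one player may trigger a reaction of the whole population. One group of results treats the equilibria given by the Nash system or by its probabilistic counterpart. These results rely on a smooth solution of the master equation \cite{CDLL}, on well-posedness of a McKean--Vlasov BSDE \cite{PT}, or on semi-monotonicity \cite{CJR}. They give rates, and some allow unbounded controls, but they are tied to uniqueness of the MFE.

A second group treats arbitrary approximate equilibria by compactness. It began with Lacker \cite{Lacker20}, for bounded coefficients and $\gamma=0$. Lacker and Le Flem \cite{LLF} added common noise and unbounded coefficients, with $\sigma$ and $\gamma$ constant. Djete \cite{Djete} allowed $\sigma=\sigma(t,x)$ and interaction through the controls, for bounded data and a constant invertible $\gamma$. All three papers assume that $A$ is compact, which excludes the basic model $b=a\in\R^d$, $f=-\frac12|a|^2+F(x,m)$. The removal of this assumption is left open in \cite[Remark 2.16]{LLF}, where the obstacle is identified: the proof needs the likelihood ratio of a deviation to be uniformly integrable, and the usual coercivity estimate says nothing about it. Recent work on unbounded controls without monotonicity concerns existence of MFE \cite{HS} or open-loop equilibria \cite{CD}. To our knowledge the closed-loop question has remained open.

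\subsection{Summary of main results}
Theorem \ref{th:main} proves closed-loop convergence for action spaces which need not be compact. It contains \cite[Theorem 2.11]{LLF}. It also allows $\sigma$ and $\gamma$ to depend on $(t,x,m)$, which appears to be new even for compact $A$, and it gives convergence of the equilibrium values. When $A$ is unbounded, two structural conditions enter:
\begin{enumerate}[(i)]
\item the cost of control grows at least quadratically;
\item for bounded controls, the bound on the drift and the \emph{lower} bound on the rewards are uniform in the measure argument.
\end{enumerate}
Theorem \ref{th:sharp} shows that the result is false without either one. For $b=a$ and a convex superlinear cost $L(a)$, convergence holds for all bounded continuous couplings if and only if $\liminf_{|a|\to\infty}L(a)/|a|^2>0$. Without (ii), convergence fails for every cost $|a|^q$ with $q\ge2$. Thus polynomial growth and coercivity, the hypotheses suggested in \cite[Remark 2.16]{LLF} by analogy with the open-loop theory, are not sufficient. In contrast with the example of Cardaliaguet and Rainer \cite{CR}, the horizon in our examples is finite, and the players observe only states subject to non-degenerate noise.

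We do not treat interaction through the controls, nor the converse problem of realizing a given MFE as a limit; see \cite{Djete,LLF}.

\subsection{Outline of the paper}
The assumptions and results are stated in Section \ref{se:results}, which ends with a sketch of the argument. Section \ref{se:estimates} contains the basic estimates. Theorem \ref{th:main} is proved in Section \ref{se:proof}, and Theorem \ref{th:sharp} in Section \ref{se:counter}. Two appendices deal with the limiting control problem and with Markovian equilibria.

\section{Main results}\label{se:results}

\subsection{Notation}
Let $\C^d=C([0,T];\R^d)$ and $\|x\|_t=\sup_{u\le t}|x_u|$. We write $\L(\cdot)$ for laws, $\FF^Z$ for the completed filtration generated by a process $Z$, $\EE(M)$ for the stochastic exponential of $M$, and $\langle m,\varphi\rangle=\int\varphi\,dm$. For $p\ge0$, let $\P^p(\R^d)$ be the Polish space of probability measures with finite $p$-th moment, in which convergence means weak convergence together with convergence of $p$-th moments. Set
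\[
\bar p=p\vee1,\qquad |m|_p=\Big(\int|z|^p\,m(dz)\Big)^{1/\bar p},\qquad \S=C([0,T];\P^p(\R^d)\times\R^d),
\]
so that $|m|_0=1$. A Borel function of $(t,x,s)\in[0,T]\times\C^d\times\S$ is \emph{non-anticipative} if it depends on the paths $x$ and $s$ only up to time $t$. As in \cite{Lacker20,LLF}, it is \emph{semi-Markov} if in addition it depends on $x$ only through $x_t$. For $\Lambda\in\P(A)$ we abbreviate $b(t,x,m,\Lambda)=\int_Ab(t,x,m,a)\Lambda(da)$, and similarly for other functions of $a$.

\subsection{Main assumptions}
Fix exponents $q\ge2$, $p\in[0,q)$ and $p'$, such that either $p'>q$ or $p'=p=0$. The data are an initial law $\lambda\in\P^{p'}(\R^d)$ and functions $b(t,x,m,a)\in\R^d$, $f(t,x,m,a)\in\R$, $g(x,m)\in\R$, and $\sigma(t,x,m),\gamma(t,x,m)\in\R^{d\times d}$, defined for $(t,x,m,a)\in[0,T]\times\R^d\times\P^p(\R^d)\times A$. Put
\[
w(x)=1+|x|1_{\{p'>0\}},\qquad \kappa=\begin{cases}1&\text{if $A$ is compact},\\0&\text{otherwise}.\end{cases}
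\]

\begin{assumption}{\textbf{A}}\label{as:A}{\ }
\begin{enumerate}
\item[(A.1)] $A$ is a metric space whose closed balls are compact. We fix $a_0\in A$ and write $|a|$ for the distance from $a$ to $a_0$.
\item[(A.2)] $b,f,g,\sigma,\gamma$ are Borel, and continuous in $(x,m,a)$ for each $t$.
\item[(A.3)] $\sigma$ is invertible, and $\sigma,\sigma^{-1},\gamma$ are bounded. Both $\sigma$ and $\gamma$ are Lipschitz in $x$, uniformly in $(t,m)$.
\item[(A.4)] For some $c>0$ and all $(t,x,m,a)$,
\begin{gather*}
|b(t,x,m,a)|\le c\,(w(x)+|m|_p+|a|),\\
\max\big\{f(t,x,m,a)+|a|^q/c,\ g(x,m)\big\}\le c\,(w(x)+|m|_p)^{\bar p}.
\end{gather*}
\item[(A.5)] For each compact $K\subset A$ there is $c_K$ such that, for all $(t,x,m)$ and all $a\in K$,
\begin{gather*}
|b(t,x,m,a)|\le c_K(w(x)+\kappa|m|_p),\\
\min\big\{f(t,x,m,a),\ g(x,m)\big\}\ge-c_K(w(x)+\kappa|m|_p)^q.
\end{gather*}
\end{enumerate}
\end{assumption}

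Conditions (i) and (ii) of the introduction are the requirements $q\ge2$ and $\kappa=0$. The cost of control may grow arbitrarily fast. The basic model $b=a$, $f=-\frac12|a|^2+F(x,m)$, with $F$ and $g$ bounded and continuous, satisfies Assumption \ref{as:A} with $q=2$ and $p=p'=0$. With $p=1$ and $q=2<p'$, so does
\[
b=b_1x+b_0(m)+a,\qquad f=-\tfrac12|a|^2-\tfrac12|x+f_0(m)|^2,\qquad g=-\tfrac12|x+g_0(m)|^2,
\]
for a matrix $b_1$ and bounded continuous $b_0,f_0,g_0$. Models of this form can have several MFE, and their open-loop equilibria are studied in \cite{DF,CD}.

\subsection{The $n$-player games}
We use the weak formulation. For each $n$ we are given a filtered probability space $(\Omega^n,\F^n,\FF^n,\PP^n_0)$ satisfying the usual conditions. It carries an $\FF^n$-Brownian motion $(B,\overline W^1,\ldots,\overline W^n)$ and an adapted solution of the driftless system
\[
dX^i_t=\sigma(t,X^i_t,\mu^n_t)\,d\overline W^i_t+\gamma(t,X^i_t,\mu^n_t)\,dB_t,\qquad i=1,\ldots,n.
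\]
The dependence of these processes on $n$ is suppressed.

\begin{assumption}{\textbf{B}}\label{as:B}
We have $\mu^n_0\to\lambda$ weakly in probability, and $\sup_n\avg\E|X^k_0|^{p'}<\infty$.
\end{assumption}

A \emph{strategy} is an $\FF^n$-progressive $A$-valued process. A profile $\bm\alpha=(\alpha^1,\ldots,\alpha^n)$ acts by changing the measure:
\begin{equation}\label{eq:density}
\frac{d\PP^{\bm\alpha}}{d\PP^n_0}=\EE\Big(\sum_{i=1}^n\int_0^\cdot h^i_t\cdot d\overline W^i_t\Big)_T,\qquad h^i_t=(\sigma^{-1}b)(t,X^i_t,\mu^n_t,\alpha^i_t).
\end{equation}
Under $\PP^{\bm\alpha}$, equation \eqref{eq:game} holds with the Brownian motions $W^i=\overline W^i-\int_0^\cdot h^i_t\,dt$. When one player deviates, the others keep using the same functions of their observations, so this is a closed-loop game. The filtration may contain arbitrary public signals in addition to $(\bm X,B)$.

\begin{definition}\label{def:Nash}
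A set $\A_n$ of strategies is an \emph{admissible class} if:
\begin{enumerate}[(1)]
\item It contains every strategy with values in a compact set. For every $\alpha\in\A_n$ and every stopping time $\tau$, it contains the strategy equal to $\alpha$ up to $\tau$ and to $a_0$ afterward.
\item For every $\bm\alpha\in\A_n^n$, the exponential in \eqref{eq:density} is well defined with mean one, and $\sup_tw(X^i_t)^{\bar p}$ is $\PP^{\bm\alpha}$-integrable for each $i$.
\end{enumerate}
Define $J^n_i(\bm\alpha)\in[-\infty,\infty)$ by \eqref{eq:reward}, computed under $\PP^{\bm\alpha}$. A profile $\bm\alpha\in\A_n^n$ is an \emph{$\epsilon$-Nash equilibrium} if $J^n_i(\beta,\bm\alpha^{-i})\le J^n_i(\bm\alpha)+\epsilon$ for all $i$ and all $\beta\in\A_n$, where $(\beta,\bm\alpha^{-i})$ is $\bm\alpha$ with $\alpha^i$ replaced by $\beta$.
\end{definition}

In (2), ``well defined'' means that $\int_0^T|h^i_t|^2dt<\infty$, $\PP^n_0$-a.s. The standard example is the \emph{linear growth class}, made of the strategies with $|\alpha_t|\le C(1+\max_j\|X^j\|_t)$ for some $C$. The constant depends on the strategy, and no uniformity in $n$ is imposed. To check (2), stop the exponential when $\sum_i\int_0^t|h^i|^2$ reaches $N$. Under the stopped measure, Gronwall's inequality bounds the states, up to the stopping time, in terms of their initial values and of martingales with bounded quadratic variation. The probability of stopping before $T$ therefore vanishes as $N\to\infty$, so the exponential has mean one, and the same bound gives the integrability. For compact $A$ this class contains all strategies.

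\subsection{Mean field equilibrium}
An \emph{environment} is the law $\mathsf M\in\P(\S)$ of a process $S=(\mu,B)$ such that $B$ is an $\FF^S$-Brownian motion and $\E\sup_t|\mu_t|_p^q<\infty$.

\begin{definition}\label{def:response}
A \emph{response} to $\mathsf M$ is a filtered probability space $(\Omega,\F,\FF,\PP)$ carrying continuous adapted processes $S=(\mu,B)$, $W$, $X$ and a progressive $\P(A)$-valued process $\Lambda$, such that:
\begin{enumerate}[(1)]
\item $S$ has law $\mathsf M$, and $(W,B)$ is a $2d$-dimensional $\FF$-Brownian motion.
\item $X_0$ has law $\lambda$ and is independent of $S$, and $W$ is a Brownian motion in the filtration $(\F_t\vee\F^S_T)_{t\le T}$.
\item For each $t$, $\F_t$ and $\F^S_T$ are conditionally independent given $\F^S_t$.
\item $\E\int_0^T\int_A|a|^q\Lambda_t(da)dt<\infty$, and
\begin{equation}\label{eq:state}
dX_t=b(t,X_t,\mu_t,\Lambda_t)\,dt+\sigma(t,X_t,\mu_t)\,dW_t+\gamma(t,X_t,\mu_t)\,dB_t.
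\end{equation}
\end{enumerate}
Its reward is $J=\E[\int_0^Tf(t,X_t,\mu_t,\Lambda_t)\,dt+g(X_T,\mu_T)]$. The supremum of the rewards of all responses to $\mathsf M$ is denoted by $V(\mathsf M)$.
\end{definition}

\begin{definition}\label{def:MFE}
A \emph{weak MFE} with environment $\mathsf M$ is a response to $\mathsf M$ such that $J=V(\mathsf M)$, $\mu_t=\L(X_t\,|\,\F^S_t)$ a.s.\ for each $t$, and $\Lambda_t=\Lambda^*(t,X_t,S)$ for a semi-Markov function $\Lambda^*$. It is \emph{strict} if $\Lambda^*=\delta_{\alpha^*}$ for an $A$-valued semi-Markov function $\alpha^*$.
\end{definition}

This is the weak semi-Markov MFE of \cite{LLF}, phrased so that strong solutions are not needed, and with optimality tested against a larger set of controls. The following convexity condition is optional in the main theorem.

\begin{assumption}{\textbf{C}}\label{as:C}
The set $\{(b(t,x,m,a),z):a\in A,\ z\le f(t,x,m,a)\}$ is convex for all $(t,x,m)$.
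\end{assumption}

\subsection{The convergence theorem}

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:A} and \ref{as:B} hold. For each $n$, let $\bm\alpha^n$ be an $\epsilon_n$-Nash equilibrium in some admissible class, where $\epsilon_n\to0$. Then the laws of $(\mu^n,B)$ under $\PP^{\bm\alpha^n}$ form a precompact sequence in $\P(\S)$. If a subsequence converges to $\mathsf M$, then $\mathsf M$ is the environment of a weak MFE, and
\[
\avg J^n_k(\bm\alpha^n)\to V(\mathsf M)
\]
along this subsequence. Under Assumption \ref{as:C}, the MFE can be chosen to be strict.
\end{theorem}

\begin{remark}
Theorem \ref{th:main} implies \cite[Theorem 2.11]{LLF}. In that paper $A$ is compact, $\sigma$ and $\gamma$ are constant, and either $p=p'=0$ or $p'>p\vee2$. Its hypotheses give Assumptions \ref{as:A}--\ref{as:C}, with $q=2$ in the first case and any $q\in(p\vee2,p')$ in the second. Its games are obtained by letting $\FF^n$ be generated by the states and the common signal. In that setting, by \cite[Appendix A]{LLF}, the state equation of any semi-Markov control has a strong solution, and any solution satisfying Definition \ref{def:response}(1,2) coincides with it. A strong solution is a response in the filtration generated by $(X_0,W,S)$. Hence our strict weak MFE satisfies \cite[Definition 2.7]{LLF}.
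\end{remark}

The theorem also applies when only Markovian deviations are allowed. Let $\M_n$ be the set of strategies $\alpha(t,\bm X_t)$, where $\alpha$ is Borel and $|\alpha(t,\bm x)|/\max_jw(x^j)$ is bounded.

\begin{corollary}\label{co:Markov}
Let Assumptions \ref{as:A}--\ref{as:C} hold. Suppose that $f\ge-c(w(x)+|m|_p+|a|)^q$, and that for each $n$ the maps $\bm x\mapsto(\sigma,\gamma)(t,x^i,\frac1n\sum_j\delta_{x^j})$ are Lipschitz, uniformly in $t$. Then the conclusions of Theorem \ref{th:main} hold for any profiles $\bm\alpha^n\in\M_n^n$ which satisfy the $\epsilon_n$-Nash inequalities for all deviations in $\M_n$.
\end{corollary}

\subsection{Sharpness of the assumptions}
Consider the one-dimensional game with $T=2$, $A=\R$, the linear growth class of strategies, and
\begin{equation}\label{eq:example}
dX^i_t=\alpha^i_t\,dt+dW^i_t,\quad X^i_0=0,\qquad J^n_i=\E\Big[\langle\mu^n_2,\phi\rangle-\int_0^2L(\alpha^i_t)\,dt\Big].
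\end{equation}
Here $L\ge0$ is convex and even, vanishes exactly at $0$, and satisfies $L(a)/|a|\to\infty$ as $|a|\to\infty$. In the mean field game a player cannot affect the terminal reward, so the only optimal control is zero. Every weak MFE therefore has the flow $\mu^*_t=\mathcal N(0,t)$.

\begin{theorem}\label{th:sharp}
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\liminf_{a\to\infty}L(a)/a^2=0$, and $\phi(y)=8\tanh y$.
\item $L(a)=|a|^q$ for some $q\ge2$, and $\phi(y)=y$.
\end{enumerate}
Then the game \eqref{eq:example} has $\epsilon_n$-Nash equilibria with $\epsilon_n=O(1/n)$, each made of bounded strategies, such that no subsequence of $\mu^n$ converges in law to $\mu^*$.
\end{theorem}

In case (a), with $p=p'=0$ and $q=2$, the only part of Assumption \ref{as:A} that fails is the coercivity of $f$. If instead $\liminf L(a)/a^2>0$, then Theorem \ref{th:main} applies for every bounded continuous $g$. This is the equivalence announced in the introduction. In case (b), with $p=1$, Assumption \ref{as:A} holds with $\kappa=1$ in place of $\kappa=0$, and for $q=2$ the game is linear-quadratic. The equilibria in Theorem \ref{th:sharp} are approximate and path-dependent. We make no claim about exact or Markovian equilibria of these games.

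\subsection{Ideas of the proof}
We keep the scheme of \cite{Lacker20,LLF}. Each player $k$ in turn tries a fixed control from the limiting problem, the deviation is encoded by a likelihood ratio $\zeta^k$, and the Nash inequalities are averaged over $k$. The martingales $\zeta^k$ are orthogonal. If they are uniformly integrable, their average tends to $1$, so the population does not react to a randomly chosen deviator. The same principle underlies the results on large repeated games in \cite{FLP,SW}.

Uniform integrability amounts to a bound on $\int_0^T|\alpha^k_t|^2dt$ under the law of the \emph{deviation}. Coercivity gives such a bound only under the law of the \emph{equilibrium}. The difference is real: a control of finite energy can keep a Brownian motion out of a half-line, and then anyone who enters the half-line has certainly deviated.

The new step is to use the Nash property a second time, at stopping times. At any time $\tau$, player $k$ may give up and play $a_0$. By (A.5), what she then receives is bounded below, however the others react. After localization, this yields
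\[
\E\int_\tau^T|\alpha^k_t|^2\,dt\le C\big(\PP(\tau<T)+\epsilon_n\big)\qquad\text{for every stopping time }\tau.
\]
For $\epsilon_n=0$ this is a BMO bound. In general it becomes one after stopping on an event of probability at most $\epsilon_n$. The reverse H\"older inequality then bounds the stopped $\zeta^k$ in $L^\ell$, for some $\ell>1$ independent of $n$. BMO estimates are a standard tool for quadratic BSDEs, and are used in \cite{HS} to construct MFE. For a single agent, the link between quadratic costs and equivalence of the optimal measure was found by Delbaen, Hu and Bao \cite{DHB}.

\section{Estimates}\label{se:estimates}

Assumptions \ref{as:A} and \ref{as:B} are in force in this section, the next one, and the appendices. Stopping times take values in $[0,T]$, and constants $C$ do not depend on $n$ or on the player.

Consider either one player under an admissible profile, with $\mu=\mu^n$ and $\Lambda_t=\delta_{\alpha_t}$, or a response. Let $\Theta=\sup_t|\mu_t|_p$, and for a stopping time $\tau$ set
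\begin{align*}
H_\tau&=\sup_{t\ge\tau}w(X_t),&U_\tau&=\sup_{t\ge\tau}\Big|\int_\tau^t\sigma\,dW+\int_\tau^t\gamma\,dB\Big|,\\
I_\tau&=\int_\tau^T\!\!\int_A|a|^q\Lambda_t(da)\,dt,&R_\tau&=\int_\tau^Tf(t,X_t,\mu_t,\Lambda_t)\,dt+g(X_T,\mu_T).
\end{align*}
A superscript indicates the player. Since $\sigma$ and $\gamma$ are bounded, $\E[U_\tau^r\,|\,\F_\tau]\le C_r$ for all $r>0$.

\begin{lemma}\label{le:pathwise}
Almost surely,
\begin{align}
H_\tau&\le C\big(w(X_\tau)+\Theta+U_\tau+I_\tau^{1/q}\big),\label{eq:H}\\
R_\tau&\le C\big(w(X_\tau)+\Theta+U_\tau\big)^{\bar p}-I_\tau/(2c).\label{eq:upper}
\end{align}
If the control is supported in a compact set $K$ after $\tau$, then
\begin{equation}\label{eq:lower}
H_\tau\le C_K\big(w(X_\tau)+\kappa\Theta+U_\tau\big),\qquad R_\tau\ge-C_K\big(w(X_\tau)+\kappa\Theta+U_\tau\big)^q.
\end{equation}
In the $n$-player game, for each $r\ge\bar p$,
\begin{equation}\label{eq:Theta}
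\Theta^r\le C_r\avg\big(w(X^k_0)+U^k_0+(I^k_0)^{1/q}\big)^r.
\end{equation}
\end{lemma}
\begin{proof}
As $w$ is $1$-Lipschitz, both bounds on $H_\tau$ follow from the bounds on $b$ and Gronwall's inequality. By (A.4), $R_\tau\le C(H_\tau+\Theta)^{\bar p}-I_\tau/c$. Insert \eqref{eq:H} and absorb $I_\tau^{\bar p/q}$, using $\bar p<q$, to get \eqref{eq:upper}. The lower bound on $R_\tau$ follows from (A.5). Finally, $y_t=\langle\mu^n_t,w^r\rangle^{1/r}$ dominates $|\mu^n_t|_p$. By Minkowski's inequality, $y_t\le Cz+2c\int_0^ty_u\,du$, where $z^r$ is the average on the right of \eqref{eq:Theta}. Gronwall's inequality gives \eqref{eq:Theta}.
\end{proof}

From now until the end of Section \ref{se:proof}, fix equilibria $\bm\alpha^n=(\alpha^1,\ldots,\alpha^n)$ as in Theorem \ref{th:main}. In the $n$-player game, $\PP$, $\E$ and $W^k$ refer to $\PP^{\bm\alpha^n}$. Write $S^n=(\mu^n,B)$ and $\bar J^n=\avg J^n_k(\bm\alpha^n)$.

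A \emph{compact family of deviations} is a family of strategies $\beta^{n,k}$, $1\le k\le n<\infty$, with values in a single compact set. We denote by $\QQ^k$ the measure associated with the profile $(\beta^{n,k},\bm\alpha^{-k})$, and by $\widetilde W^k$ the Brownian motion driving $X^k$ under $\QQ^k$. Under $\QQ^k$, the quantities $U^k$ and $R^k$ are those of this profile.

\begin{lemma}\label{le:moments}
There is $r>q$ such that, for every compact family of deviations,
\begin{equation}\label{eq:devmoments}
\sup_n\avg\E^{\QQ^k}\big(w(X^k_0)+\kappa\Theta+U^k_0\big)^r<\infty.
\end{equation}
Moreover, each $J^n_k(\bm\alpha^n)$ is finite, $\inf_n\bar J^n>-\infty$, and
\begin{equation}\label{eq:moments}
\sup_n\E\Big[\Theta^q+\avg\big(I^k_0+(H^k_0)^q\big)\Big]<\infty.
\end{equation}
\end{lemma}
\begin{proof}
Take $r=p'$ if $p'>0$, and $r=q+1$ otherwise. The law of $\bm X_0$ does not depend on the profile, and if $\kappa=1$ then all the $I^j_0$ are bounded. So \eqref{eq:devmoments} follows from Assumption \ref{as:B} and \eqref{eq:Theta}.

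Comparing $\alpha^k$ with the constant strategy $a_0$ and using \eqref{eq:lower}, we get $J^n_k(\bm\alpha^n)>-\infty$ and $\bar J^n\ge-C$. By (A.4) and admissibility, $e_n=\avg\E I^k_0$ is then finite. From \eqref{eq:upper}, \eqref{eq:Theta} and Jensen's inequality,
\[
-C\le\bar J^n\le C+Ce_n^{\bar p/q}-e_n/(2c).
\]
Thus $(e_n)$ is bounded, and \eqref{eq:moments} follows from \eqref{eq:Theta} and \eqref{eq:H}.
\end{proof}

The next lemma is a stable form of the reverse H\"older inequality. Its second half is classical \cite[Theorem 3.1]{Kazamaki}; we include a proof because we need the constants to be uniform.

\begin{lemma}\label{le:BMO}
For each $D>0$ there are $\ell\in(1,2)$ and $C_D<\infty$ with the following property. Let $\epsilon\ge0$, and let $M$ be a continuous local martingale with $M_0=0$, in a filtration satisfying the usual conditions, such that
\[
\E\big[[M]_T-[M]_\tau\big]\le D\big(\PP(\tau<T)+\epsilon\big)\qquad\text{for every stopping time }\tau.
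\]
Then there is a stopping time $\theta$ such that $\PP(\theta<T)\le\epsilon$ and $\E[\EE(M)_\theta^\ell]\le C_D$.
\end{lemma}
\begin{proof}
Let $u_t$ be the right-continuous version of $\E[[M]_T-[M]_t\,|\,\F_t]$, and set $\theta=\inf\{t:u_t>2D\}\wedge T$. Then
\[
2D\,\PP(\theta<T)\le\E u_\theta\le D\big(\PP(\theta<T)+\epsilon\big),
\]
so $\PP(\theta<T)\le\epsilon$. Replace $M$ by $M_{\cdot\wedge\theta}$. Since $u_\tau\le2D$ on $\{\tau<\theta\}$, we now have $\E[[M]_T-[M]_\tau\,|\,\F_\tau]\le2D$ for every $\tau$.

Let $Z=\EE(M)$, $\tau_j=\inf\{t:[M]_t\ge4Dj\}\wedge T$, and $\xi_j=Z_{\tau_{j+1}}/Z_{\tau_j}$. Write $\E_j$ for conditional expectation given $\F_{\tau_j}$, and $G_j=\{\tau_j<T\}$. By Markov's inequality, $\E_j1_{G_{j+1}}\le1/2$. The quadratic variation grows by at most $4D$ on $[\tau_j,\tau_{j+1}]$, so $\E_j\xi_j=1$, and both $\E_j\xi_j^2$ and $\E_j\xi_j^{-1}$ are at most $e^{4D}$. By Cauchy--Schwarz,
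\[
\tfrac14\le\big(\E_j1_{G_{j+1}^c}\big)^2\le e^{4D}\,\E_j\big[\xi_j1_{G_{j+1}^c}\big].
\]
Hence $\E_j[\xi_j1_{G_{j+1}}]\le1-e^{-4D}/4$, and H\"older's inequality gives
\[
\E_j\big[\xi_j^\ell1_{G_{j+1}}\big]\le(1-e^{-4D}/4)^{2-\ell}e^{4D(\ell-1)}=:\vartheta.
\]
Choose $\ell>1$ so that $\vartheta<1$. By induction, $\E[Z_{\tau_j}^\ell1_{G_j}]\le\vartheta^j$. Since $\tau_j=T$ for large $j$,
\[
\E Z_T^\ell\le\sum_{j\ge0}\E\big[Z_{\tau_j}^\ell1_{G_j}\xi_j^\ell\big]\le\frac{e^{4D}}{1-\vartheta}.\qedhere
\]
\end{proof}

\section{Proof of the main limit theorem}\label{se:proof}

The first two subsections, on tightness and on the limiting dynamics, adapt \cite[Sections 4.2 and 4.3]{LLF} to unbounded controls. The main estimate is in Section \ref{se:key}, and optimality is deduced from it in Section \ref{se:opt}.

\subsection{Tightness and continuity}
Define random measures of mass $T$ on $[0,T]\times\R^d\times A$ by
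\[
\Gamma^n(dt,dx,da)=dt\,\avg\delta_{(X^k_t,\alpha^k_t)}(dx,da).
\]

\begin{lemma}\label{le:tight}
The sequence $(S^n,\Gamma^n)$ is tight. Every limit $(S,\Gamma)$, with $S=(\mu,B)$, satisfies $\mu_0=\lambda$, $\Gamma(dt,dx,A)=dt\,\mu_t(dx)$, and
\begin{equation}\label{eq:limitmoments}
\E\Big[\sup_t|\mu_t|_p^q+\int\big(w(x)^q+|a|^q\big)\,d\Gamma\Big]<\infty.
\end{equation}
\end{lemma}
\begin{proof}
The laws $\avg\L(X^k)$ are tight on $\C^d$. Indeed, the initial laws converge, the drifts are bounded in $L^2(dt\otimes d\PP)$ on average by \eqref{eq:moments}, and the martingale parts satisfy Kolmogorov's criterion. The mean measures of $\Gamma^n$ are then tight, by \eqref{eq:moments} and (A.1). Random measures of fixed mass with tight mean measures are tight, so $\Gamma^n$ and $\avg\delta_{X^k}$ are tight for the weak topology. If $p>0$, the bound \eqref{eq:moments} on moments of order $q>p$ makes the latter sequence tight in $\P^p(\C^d)$. Passing to time marginals is continuous, so $S^n$ is tight. The remaining claims follow from Assumption \ref{as:B}, the continuous mapping theorem, and Fatou's lemma.
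\end{proof}

Suppose $\psi(t,x,m,a)$ is bounded, Borel, and continuous in $(x,m,a)$. By the Scorza-Dragoni theorem, it is jointly continuous outside an open set of times of arbitrarily small measure. Consequently,
\begin{equation}\label{eq:continuity}
(m,\Gamma)\mapsto\int\psi(t,x,m_t,a)\,\Gamma(dt,dx,da)\quad\text{is continuous}
\end{equation}
on the set of pairs in which $\Gamma$ has Lebesgue time marginal. We need a similar standard fact for stochastic integrals.

\begin{lemma}\label{le:integrals}
Suppose $(Z^n,B^n,\xi^n)\to(Z,B,\xi)$ in law. Here $B^n$ is a Brownian motion in some filtration, $Z^n$ is a continuous adapted process, and $Z^n_t$ and $\xi^n$ take values in Polish spaces. Then $B$ is an $\FF^{Z,B}$-Brownian motion. If $F(u,z)$ is bounded, Borel, and continuous in $z$, then for each $t$ the convergence holds jointly with $\int_0^tF(u,Z^n_u)\,dB^n_u\to\int_0^tF(u,Z_u)\,dB_u$.
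\end{lemma}
\begin{proof}
Independence of the increments from the past is preserved by weak limits. Divide $[0,t]$ into $j$ equal intervals. Let $\Pi_j$ replace a function, on each interval, by its average over the previous one, and by $0$ on the first. Then $\Pi_j$ is a contraction of $L^2[0,t]$ which converges strongly to the identity. The map $z\mapsto F[z]=F(\cdot,z_\cdot)\in L^2[0,t]$ is bounded and continuous, so $\int_0^t\Pi_jF[Z]\,dB$ is a continuous function of $(Z,B)$. Replacing $F[Z^n]$ by $\Pi_jF[Z^n]$ in the integral produces the mean square error $\E\|F[Z^n]-\Pi_jF[Z^n]\|_{L^2}^2$. As $n\to\infty$ this converges to the corresponding error for $Z$, which vanishes as $j\to\infty$.
\end{proof}

\subsection{The limiting dynamics}
For $\varphi\in C^\infty_c(\R^d)$, let
\[
\mathcal G\varphi(t,x,m,a)=b(t,x,m,a)\cdot\nabla\varphi(x)+\tfrac12\mathrm{tr}\big[(\sigma\sigma^\top+\gamma\gamma^\top)(t,x,m)\nabla^2\varphi(x)\big].
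\]
As in \cite{LLF}, we use the superposition principle of Lacker, Shkolnikov and Zhang.

\begin{theorem}[{\cite[Theorem 1.3 and Lemma 2.1]{LSZ}}]\label{th:superposition}
Let the law of $S=(\mu,B)$ be an environment, and let $\Lambda^*$ be a $\P(A)$-valued semi-Markov function with $\E\int_0^T\int|b(t,x,\mu_t,\Lambda^*(t,x,S))|^2\mu_t(dx)dt<\infty$. Suppose that, for all $t$ and all $\varphi\in C^\infty_c(\R^d)$,
\begin{equation}\label{eq:SPDE}
\langle\mu_t-\lambda,\varphi\rangle=\int_0^t\big\langle\mu_u,\mathcal G\varphi(u,\cdot,\mu_u,\Lambda^*(u,\cdot,S))\big\rangle\,du+\int_0^t\big\langle\mu_u,\nabla\varphi^\top\gamma(u,\cdot,\mu_u)\big\rangle\,dB_u.
\end{equation}
Then an extension of the probability space carries processes $X$ and $W$ which satisfy Definition \ref{def:response}(1--3) and equation \eqref{eq:state} with $\Lambda_t=\Lambda^*(t,X_t,S)$, and such that $\mu_t=\L(X_t\,|\,\F^S_t)$ a.s.\ for each $t$.
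\end{theorem}

The cited results give this in the filtration $\FF^{X,W',S}$, with a Brownian motion $W'$ and with $(\sigma\sigma^\top)^{1/2}$ in place of $\sigma$. The stated form follows by setting $dW=\sigma^{-1}(\sigma\sigma^\top)^{1/2}dW'$, where the matrix is orthogonal.

\begin{proposition}\label{pr:dynamics}
Suppose $\L(S^n)\to\mathsf M$ along a subsequence. Then $\mathsf M$ is an environment, and it has a response with a semi-Markov control, with $\mu_t=\L(X_t\,|\,\F^S_t)$ for each $t$, and with reward $J^*\ge\limsup_n\bar J^n$ along the subsequence. Under Assumption \ref{as:C} the control can be chosen $A$-valued.
\end{proposition}
\begin{proof}
Pass to a further subsequence along which the $\limsup$ is a limit and $(S^n,\Gamma^n)\to(S,\Gamma)$ in law. By Lemmas \ref{le:tight} and \ref{le:integrals}, $\mathsf M$ is an environment.

\step{1} By (A.4) and \eqref{eq:moments}, the quantities $\E\int(f^+)^{q/\bar p}d\Gamma^n$ and $\E\langle\mu^n_T,(g^+)^{q/\bar p}\rangle$ are bounded. We may therefore truncate $f$ and $g$ from above with a uniformly small error. Truncating them from below only increases the reward. Using \eqref{eq:continuity} and then removing the truncations, we get
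\begin{equation}\label{eq:usc}
-\infty<\lim_n\bar J^n\le\E\Big[\int f(t,x,\mu_t,a)\,d\Gamma+\langle\mu_T,g(\cdot,\mu_T)\rangle\Big].
\end{equation}
In particular, $\E\int|f|\,d\Gamma<\infty$.

Apply It\^o's formula to $\langle\mu^n_t,\varphi\rangle$. The term driven by $W^1,\ldots,W^n$ has variance $O(1/n)$. The term driven by $B$ converges by Lemma \ref{le:integrals}. The drift term converges by \eqref{eq:continuity} and truncation, since $\E\int|\mathcal G\varphi|^2d\Gamma^n$ is bounded. Thus, a.s.\ for all $t$,
\begin{equation}\label{eq:preSPDE}
\langle\mu_t-\lambda,\varphi\rangle=\int1_{\{u\le t\}}\mathcal G\varphi(u,x,\mu_u,a)\,\Gamma(du,dx,da)+\int_0^t\big\langle\mu_u,\nabla\varphi^\top\gamma(u,\cdot,\mu_u)\big\rangle\,dB_u.
\end{equation}

\step{2} Let $\Lambda^*(t,x,S)$ be the conditional law of $a$ given $(t,x,S_{\cdot\wedge t})$ under the measure $\PP(d\omega)\Gamma(dt,dx,da)/T$. It is semi-Markov, and for every nonnegative or integrable Borel $\psi$,
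\begin{equation}\label{eq:disintegrate}
\E\int\psi(t,x,S_{\cdot\wedge t},a)\,d\Gamma=\E\int_0^T\!\!\int_{\R^d}\int_A\psi(t,x,S_{\cdot\wedge t},a)\,\Lambda^*(t,x,S)(da)\,\mu_t(dx)\,dt.
\end{equation}
We reset $\Lambda^*$ to $\delta_{a_0}$ on the negligible set where it fails to integrate $|a|^q+|f|$.

The $\Gamma$-integral in \eqref{eq:preSPDE} is absolutely continuous in $t$. It is also $\FF^S$-adapted, because the other terms are. Its derivative is therefore a Borel function of $(t,S_{\cdot\wedge t})$. Taking $\psi=\eta(t,S_{\cdot\wedge t})\mathcal G\varphi$ in \eqref{eq:disintegrate}, for arbitrary bounded $\eta$, identifies this derivative with the $du$-integrand in \eqref{eq:SPDE}. So \eqref{eq:SPDE} holds, and Theorem \ref{th:superposition} applies. By \eqref{eq:limitmoments} and \eqref{eq:disintegrate}, it produces a response whose reward is the right side of \eqref{eq:usc}.

\step{3} Suppose Assumption \ref{as:C} holds. A convex subset of $\R^{d+1}$ contains the mean of any integrable random vector with values in it. Hence, for each $(t,x,s)$ with $s=(m,\omega)$, the set of $a\in A$ such that
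\[
b(t,x,m_t,a)=b(t,x,m_t,\Lambda^*(t,x,s)),\qquad f(t,x,m_t,a)\ge f(t,x,m_t,\Lambda^*(t,x,s))
\]
is nonempty. These sets are closed, hence $\sigma$-compact, and have a Borel graph. They thus admit a Borel selection \cite[Theorem 18.18]{Kechris}. Evaluating it at $(t,x,s_{\cdot\wedge t})$ gives a semi-Markov function $\alpha^*$. Replacing $\Lambda^*$ by $\delta_{\alpha^*}$ preserves the drift and does not decrease the reward. By (A.4), it also preserves the integrability in Definition \ref{def:response}(4).
\end{proof}

\subsection{The effect of one deviating player}\label{se:key}
Fix a compact family of deviations. The density process of $\QQ^k$ with respect to $\PP$ is
\[
\zeta^k=\EE\Big(\int_0^\cdot\Xi^k_t\cdot dW^k_t\Big),\qquad\Xi^k_t=(\sigma^{-1}b)(t,X^k_t,\mu^n_t,\beta^{n,k}_t)-(\sigma^{-1}b)(t,X^k_t,\mu^n_t,\alpha^k_t),
\]
and $\widetilde W^k=W^k-\int_0^\cdot\Xi^k_t\,dt$.

\begin{proposition}\label{pr:key}
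For each $n$ and $k\le n$, let $Y^k=Y^k_0+\int_0^\cdot\eta^k_t\cdot d\widetilde W^k_t$ be an $\FF^n$-adapted process with $|Y^k|\le1$. Then
\begin{equation}\label{eq:key}
\lim_{n\to\infty}\E\Big|\avg\big(\zeta^k_TY^k_T-Y^k_0\big)\Big|=0.
\end{equation}
In particular, the total variation distance between $\avg\QQ^k$ and $\PP$ tends to zero.
\end{proposition}
\begin{proof}
The last claim is the case $Y^k\equiv1$. Let $\widehat\Theta_t$ be the right-continuous version of $\E[\Theta^{\bar p}\,|\,\F^n_t]$, and note that $|\mu^n_t|_p^{\bar p}\le\widehat\Theta_t$. Fix $N\ge1$, and set
\[
\rho^0=\inf\{t:\widehat\Theta_t>N\}\wedge T,\qquad\rho^k=\inf\{t:w(X^k_t)>N\}\wedge T.
\]
Constants marked with the index $N$ may depend on $N$, but not on $n$ or $k$. Doob's inequality and \eqref{eq:moments}, respectively \eqref{eq:lower} and \eqref{eq:devmoments}, give
\begin{equation}\label{eq:local}
\PP(\rho^0<T)\le C/N,\qquad\avg\QQ^k(\rho^k<T)\le C/N.
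\end{equation}

\step{1} Let $\tau$ be a stopping time and $G=\{\tau<\rho^0\wedge\rho^k\}$. We claim that
\begin{equation}\label{eq:giveup}
\E[1_GI^k_\tau]\le C_N\PP(G)+2c\,\epsilon_n.
\end{equation}
This is trivial for compact $A$, so assume $\kappa=0$. Since $G\in\F^n_\tau$, we may redefine $\tau=T$ outside $G$. Let player $k$ deviate by following $\alpha^k$ up to $\tau$ and playing $a_0$ afterward. Denote the resulting expectation and rewards by $\E'$ and $R'$. The new measure agrees with $\PP$ on $\F^n_\tau$. Moreover $R^k_0-1_GR^k_\tau=R'_0-1_GR'_\tau$, and this variable is $\F^n_\tau$-measurable. It is integrable because $J^n_k(\bm\alpha^n)$ is finite. The Nash inequality thus reduces to
\[
\E'[1_GR'_\tau]\le\E[1_GR^k_\tau]+\epsilon_n.
\]
On $G$ we have $w(X^k_\tau)\le N$. By \eqref{eq:lower} with $\kappa=0$, the left side is at least $-C_N\PP(G)$. Also $\E[1_G\Theta^{\bar p}]=\E[1_G\widehat\Theta_\tau]\le N\PP(G)$, so \eqref{eq:upper} gives
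\[
\E[1_GR^k_\tau]\le C_N\PP(G)-\E[1_GI^k_\tau]/(2c).
\]
This proves \eqref{eq:giveup}.

\step{2} For $t<\rho^0\wedge\rho^k$ we have $|\Xi^k_t|^2\le C_N(1+|\alpha^k_t|^q)$, by (A.3), (A.4) and $q\ge2$. By \eqref{eq:giveup}, the local martingale $\int_0^{\cdot\wedge\rho^0\wedge\rho^k}\Xi^k_t\cdot dW^k_t$ satisfies the hypothesis of Lemma \ref{le:BMO}, with $\epsilon=\epsilon_n$ and with $D$ depending only on $N$. We obtain an exponent $\ell=\ell_N\in(1,2)$ and stopping times $\theta^k$ such that, with $\tau^k=\theta^k\wedge\rho^0\wedge\rho^k$,
\begin{equation}\label{eq:RH}
\PP(\theta^k<T)\le\epsilon_n,\qquad\E\big[(\zeta^k_{\tau^k})^\ell\big]\le C_N.
\end{equation}

\step{3} Let $M^k_t=(\zeta^kY^k)_{t\wedge\tau^k}-Y^k_0$. By It\^o's formula,
\[
d(\zeta^k_tY^k_t)=\zeta^k_t(\eta^k_t+Y^k_t\Xi^k_t)\cdot dW^k_t,
\]
so $M^1,\ldots,M^n$ are orthogonal local martingales under $\PP$. By \eqref{eq:RH} and Doob's inequality, $\E\|M^k\|_T^\ell\le C_N$. The Burkholder--Davis--Gundy inequalities and the subadditivity of $x\mapsto x^{\ell/2}$ give
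\[
\E\Big|\sum_kM^k_T\Big|^\ell\le C_N\,\E\Big(\sum_k[M^k]_T\Big)^{\ell/2}\le C_N\sum_k\E\big[[M^k]_T^{\ell/2}\big]\le C_Nn.
\]
Therefore
\begin{equation}\label{eq:LLN}
\E\Big|\avg\big(\zeta^k_{\tau^k}Y^k_{\tau^k}-Y^k_0\big)\Big|\le C_Nn^{1/\ell-1}.
\end{equation}

\step{4} It remains to remove the stopping. The event $\{\tau^k<\rho^k\}$ belongs to $\F^n_{\tau^k}$ and is contained in $\{\theta^k<T\}\cup\{\rho^0<T\}$. Hence
\[
\QQ^k(\tau^k<T)\le\QQ^k(\rho^k<T)+\E\big[\zeta^k_{\tau^k}1_{\{\theta^k<T\}}\big]+\E\big[\zeta^k_{\tau^k}1_{\{\rho^0<T\}}\big].
\]
By \eqref{eq:RH} and H\"older's inequality, the second term is at most $C_N\epsilon_n^{1-1/\ell}$. The event in the third term does not depend on $k$. By \eqref{eq:LLN} with $Y^k\equiv1$, the average of this term over $k$ is at most $\PP(\rho^0<T)+C_Nn^{1/\ell-1}$. With \eqref{eq:local}, we conclude that
\[
\limsup_n\avg\QQ^k(\tau^k<T)\le C/N.
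\]
Finally,
\[
\E\big|\zeta^k_TY^k_T-\zeta^k_{\tau^k}Y^k_{\tau^k}\big|\le\E\big[(\zeta^k_T+\zeta^k_{\tau^k})1_{\{\tau^k<T\}}\big]=2\,\QQ^k(\tau^k<T).
\]
Together with \eqref{eq:LLN}, this bounds the $\limsup$ of the expectation in \eqref{eq:key} by $C/N$. Let $N\to\infty$.
\end{proof}

\subsection{Optimality}\label{se:opt}
Fix a subsequence along which $\L(S^n)\to\mathsf M$. All limits below are taken along it. A \emph{feedback} is a non-anticipative function $\Lambda:[0,T]\times\C^d\times\S\to\P(A)$. It is \emph{simple} if
\[
\Lambda(t,x,s)=\sum_{l=1}^m\pi_l(t,x,s)\,\delta_{a_l}
\]
for finitely many points $a_l$ and jointly continuous non-anticipative weights $\pi_l$. By Lemma \ref{le:wellposed}, a simple feedback determines a response to $\mathsf M$, whose reward we call $J(\Lambda)$. The theorem follows from the next two statements.

\begin{lemma}\label{le:density}
For every environment, $V(\mathsf M)$ is the supremum of $J(\Lambda)$ over simple feedbacks $\Lambda$. This remains true if $g$ is only Borel.
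\end{lemma}

\begin{proposition}\label{pr:deviation}
For each simple feedback $\Lambda$ there is a compact family of deviations such that
\[
\liminf_n\avg J^n_k(\beta^{n,k},\bm\alpha^{-k})\ge J(\Lambda).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
Precompactness is Lemma \ref{le:tight}. Proposition \ref{pr:deviation} and the Nash property give $J(\Lambda)\le\liminf_n\bar J^n$ for every simple $\Lambda$. By Lemma \ref{le:density} and Proposition \ref{pr:dynamics},
\[
V(\mathsf M)\le\liminf_n\bar J^n\le\limsup_n\bar J^n\le J^*\le V(\mathsf M).
\]
So the values converge, and the response in Proposition \ref{pr:dynamics} is a weak MFE.
\end{proof}

Lemma \ref{le:density} concerns only the limiting control problem, and is proved in Appendix \ref{ap:control}.

\begin{proof}[Proof of Proposition \ref{pr:deviation}]
We define the deviations by rapid switching, and then identify the limiting law of a randomly chosen deviator.

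\step{1} Set $\beta^n(t,x,s)=a_l$ when the fractional part of $nt$ lies in
\[
\Big[\sum_{j<l}\pi_j(t,x,s),\ \sum_{j\le l}\pi_j(t,x,s)\Big),
\]
and let $\beta^{n,k}_t=\beta^n(t,X^k,S^n)$. Suppose $(x^n,s^n)\to(x,s)$ in $\C^d\times\S$, and let $m^n$ and $m$ be the measure components of $s^n$ and $s$. Then $\pi_l(\cdot,x^n,s^n)$ converges uniformly to the continuous function $\pi_l(\cdot,x,s)$. It follows that $1_{\{\beta^n(\cdot,x^n,s^n)=a_l\}}\to\pi_l(\cdot,x,s)$ weakly-$*$ in $L^\infty[0,T]$. Also $(b,f)(\cdot,x^n_\cdot,m^n_\cdot,a_l)$ converges in $L^1[0,T]$, by dominated convergence. Thus, for each $t$,
\begin{equation}\label{eq:chatter}
\int_0^t(b,f)(u,x^n_u,m^n_u,\beta^n(u,x^n,s^n))\,du\to\int_0^t(b,f)(u,x_u,m_u,\Lambda(u,x,s))\,du.
\end{equation}

\step{2} On $\C^d\times\C^d\times\S$, with coordinates $(X,W,S)$ and their filtration, consider
\[
\nu^n=\avg\QQ^k\circ(X^k,\widetilde W^k,S^n)^{-1}.
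\]
Under $\nu^n$, the pair $(W,B)$ is a Brownian motion, and \eqref{eq:state} holds with the control $\beta^n(t,X,S)$. By Proposition \ref{pr:key}, the law of $S$ under $\nu^n$ converges to $\mathsf M$. The laws of $X$ are tight by \eqref{eq:lower} and \eqref{eq:devmoments}, as in Lemma \ref{le:tight}. So $(\nu^n)$ is tight. Let $\nu$ be a limit point. Lemma \ref{le:integrals}, \eqref{eq:chatter} and the extended continuous mapping theorem show that $\nu$ satisfies Definition \ref{def:response}(1), and equation \eqref{eq:state} with the control $\Lambda(t,X,S)$.

\step{3} We check that $\nu$ satisfies Definition \ref{def:response}(2). Let $\Psi:\S\to\R$ be bounded and continuous. For uniformly bounded $Y^k$ of the form in Proposition \ref{pr:key}, possibly complex-valued,
\begin{equation}\label{eq:useKey}
\avg\E^{\QQ^k}\big[\Psi(S^n)Y^k_T\big]-\E\Big[\Psi(S^n)\avg Y^k_0\Big]\to0.
\end{equation}
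First take $Y^k\equiv\varphi(X^k_0)$, with $\varphi$ bounded and continuous. By Assumption \ref{as:B}, we get $\E^\nu[\Psi(S)\varphi(X_0)]=\E^\nu[\Psi(S)]\langle\lambda,\varphi\rangle$. So $X_0$ has law $\lambda$ and is independent of $S$.

Next fix $u<t$, $z\in\R^d$, and a bounded continuous $\Phi$. Let $Y^k_v=0$ for $v\le u$, and for $v\ge u$ let
\[
Y^k_v=\Phi(X^k_{\cdot\wedge u},\widetilde W^k_{\cdot\wedge u})\Big(\exp\big(\mathrm iz\cdot(\widetilde W^k_{v\wedge t}-\widetilde W^k_u)+\tfrac12|z|^2(v\wedge t-u)\big)-1\Big).
\]
Now \eqref{eq:useKey} gives
\[
\E^\nu\Big[\Psi(S)\,\Phi(X_{\cdot\wedge u},W_{\cdot\wedge u})\big(e^{\mathrm iz\cdot(W_t-W_u)}-e^{-|z|^2(t-u)/2}\big)\Big]=0.
\]
Hence $W$ is a Brownian motion in $(\F^{X,W}_t\vee\F^S_T)_{t\le T}$.

\step{4} By Lemma \ref{le:wellposed}(b), the law of $(X,S)$ under $\nu$ is that of the response determined by $\Lambda$. This holds for every limit point. By \eqref{eq:chatter}, the laws $\avg\QQ^k\circ(R^k_0)^{-1}$ then converge to the law of the total reward $R_0$ of this response. Their negative parts are uniformly integrable, by \eqref{eq:lower} and \eqref{eq:devmoments}. Fatou's lemma completes the proof.
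\end{proof}

\section{Constructing equilibria which do not converge}\label{se:counter}

This section proves Theorem \ref{th:sharp}. During $[0,1]$ each player takes a test, based on her own trajectory, which she almost always passes if she follows a prescribed control. If anyone fails, all players move left during $[1,2]$. We first show that it suffices to design the test.

In this section, a \emph{control} is a progressive process $\beta$ on $[0,1]$, on any filtered space with a Brownian motion $W$, such that $\E\int_0^1|\beta_t|^rdt<\infty$ for all $r$. Its state is $X=\int_0^\cdot\beta_t\,dt+W$. A \emph{rule} is a bounded non-anticipative function $a:[0,1]\times C[0,1]\to\R$. We write $\PP^a$ for the law of the solution of $dX_t=a(t,X)\,dt+dW_t$ with $X_0=0$, and $v(a)=\E^a\int_0^1L(a(t,X))\,dt$.

\begin{lemma}\label{le:enforce}
Let $\phi(y)=y$ or $\phi(y)=8\tanh y$. Suppose there are constants $c_0$ and $F_n\ge0$ such that, for every $n\ge2$ and $\delta>0$, there exist a rule $a$ and a Borel set $D\subset C[0,1]$ with $\PP^a(D)\le\delta$, $v(a)\le c_0$, and
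\begin{equation}\label{eq:incentive}
\E\Big[\int_0^1L(\beta_t)\,dt+F_n1_D(X)\Big]\ge v(a)-\frac1n\qquad\text{for every control }\beta.
\end{equation}
If $\phi=8\tanh$, suppose also that $F_n=2$ and $a\ge0$. Then \eqref{eq:example} has $O(1/n)$-Nash equilibria, made of bounded strategies, in which each $X^i|_{[0,1]}$ has law $\PP^a$, where $a$ is the rule associated with $n$ and some $\delta\le1/n$.
\end{lemma}
\begin{proof}
Let $\xi$ be the sum of $X_1$, under $\PP^a$, and an independent standard Gaussian variable. Since $L$ is superlinear,
\begin{equation}\label{eq:superlinear}
8|y|\le L(y)+C\qquad\text{for all }y,
\end{equation}
and so $\E|\xi|\le C$, uniformly in $n$ and $\delta$. If $\phi(y)=y$, set $\varrho=2F_n$. If $\phi=8\tanh$, use this bound to choose $\varrho>0$, independent of $n$ and $\delta$, with $\E\phi(\xi-\varrho)\le-6$. In this case $a\ge0$ also gives $\E\phi(\xi)\ge0$. Now choose $\delta\le1/n$ so that $n\delta(8\varrho+L(\varrho))\le1/n$, and take the corresponding $a$ and $D$.

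Let $G$ be the event that $X^j|_{[0,1]}\in D$ for some $j$. Define
\[
\alpha^i_t=a(t,X^i)\ \text{ for }t\le1,\qquad\alpha^i_t=-\varrho1_G\ \text{ for }t>1.
\]
Under this profile $G$ has probability at most $n\delta$. Since $\phi$ is $8$-Lipschitz,
\begin{equation}\label{eq:onpath}
J^n_1(\bm\alpha)\ge\E\phi(\xi)-v(a)-1/n.
\end{equation}

Suppose player $1$ deviates to a strategy $\beta$ of linear growth, and work under the resulting measure. Then $\beta|_{[0,1]}$ is a control. On $[0,1]$ the other states solve autonomous equations with bounded drift, so the variables $\xi^j=X^j_1+W^j_2-W^j_1$, $j\ge2$, are independent copies of $\xi$. We have $X^j_2=\xi^j-\varrho1_G$. Put
\[
\Delta=\frac1n\sum_{j=2}^n\big(\phi(\xi^j)-\phi(\xi^j-\varrho)\big)\ge0.
\]
If $\phi(y)=y$, then $\Delta\ge F_n$. If $\phi=8\tanh$, then $\Delta$ has mean at least $3$ and variance at most $256/n$, while $F_n=2$. In both cases $\E(F_n-\Delta)^+\le C/n$. Therefore
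\[
\frac1n\sum_{j=2}^n\E\phi(X^j_2)=\frac{n-1}n\E\phi(\xi)-\E[1_G\Delta]\le\E\phi(\xi)-F_n\E1_D(X^1)+\frac Cn.
\]
By \eqref{eq:superlinear}, $\E\phi(X^1_2)\le C+\E\int_0^2L(\beta_t)\,dt$. Combining these bounds with \eqref{eq:incentive},
\begin{align*}
J^n_1(\beta,\bm\alpha^{-1})&\le\E\phi(\xi)-\Big(1-\frac1n\Big)\E\Big[\int_0^1L(\beta_t)\,dt+F_n1_D(X^1)\Big]+\frac Cn\\
&\le\E\phi(\xi)-v(a)+\frac Cn.
\end{align*}
The claim follows from \eqref{eq:onpath} and symmetry.
\end{proof}

\subsection{Subquadratic costs}
The test keeps an account of the effort that a player appears to have spent. This account is a continuation value in the sense of Sannikov \cite{Sannikov}. A subquadratic cost allows it to be driven upward almost deterministically, which is the mechanism behind the non-uniqueness for superquadratic BSDEs in \cite{DHB}.

\begin{proof}[Proof of Theorem \ref{th:sharp}(a)]
Let $L'$ be the right derivative of $L$. If $(L')^2/L$ were bounded away from zero near infinity, then $\sqrt L$ would grow at least linearly, contrary to the hypothesis. Given $\delta>0$, we may thus choose $u>0$ with
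\begin{equation}\label{eq:choose}
\exp\big(-L(u)/L'(u)^2\big)+3/L(u)\le\delta.
\end{equation}
Define a rule $a$ and a process $Y$, as functions of the path $X$, by $Y_0=0$ and
\[
dY_t=L(a_t)\,dt+L'(a_t)(dX_t-a_t\,dt),\qquad a_t=1_{\{t<\tau_1\}}+u1_{\{\tau_1\le t<\tau_2\}},
\]
where $\tau_1=\inf\{t:|Y_t|=\frac12\}\wedge\frac12$ and $\tau_2=\inf\{t:|Y_t|=1\}\wedge1$. This makes sense pathwise, since $a$ is piecewise constant. Let $D=\{Y_{\tau_2}<1\}$.

Under a control $\beta$, the drift of $Y$ is $L(a_t)+L'(a_t)(\beta_t-a_t)$. By convexity this is at most $L(\beta_t)$, with equality if $\beta_t=a_t$. Hence
\[
\E\int_0^1L(\beta_t)\,dt\ge\E Y_{\tau_2}\ge1-2\,\E1_D(X),\qquad v(a)=\E^aY_{\tau_2}\le1.
\]
This gives \eqref{eq:incentive} with $F_n=2$ and $c_0=1$.

Under $\PP^a$, between $\tau_1$ and $\tau_2$, the process $Y$ is a Brownian motion with drift $L(u)$ and volatility $L'(u)$, started in $[-\frac12,\frac12]$. It reaches $-1$ with probability at most $\exp(-L(u)/L'(u)^2)$. Also $L(u)\E^a[\tau_2-\tau_1]\le\frac32$, so
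\[
\PP^a(\tau_2=1)\le\PP^a(\tau_2-\tau_1\ge\tfrac12)\le3/L(u).
\]
By \eqref{eq:choose}, $\PP^a(D)\le\delta$, and Lemma \ref{le:enforce} applies.

Under $\PP^a$ we have $X_1\ge W_1+\tau_1$, where $\tau_1>0$ and the law of $(W_1,\tau_1)$ does not depend on $u$. The equilibria therefore satisfy
\[
\inf_n\E\langle\mu^n_1,\tanh\rangle\ge\E\tanh(W_1+\tau_1)>0=\langle\mu^*_1,\tanh\rangle.\qedhere
\]
\end{proof}

\subsection{Unbounded punishments}
Here the test is a state constraint. It is enforced by very large punishments on very unlikely events, an idea which goes back to Mirrlees \cite{Mirrlees}.

\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
Let $D=\{x:x_1<-1\}$, and define
\[
v_\delta=\inf\{v(a):a\text{ is a rule with }\PP^a(D)\le\delta\},\qquad v_*=\sup_{\delta>0}v_\delta.
\]
We first show that $v_*<\infty$. Let $k=(q+1)/2$ and $\eta\in(0,1)$. Let $\tau$ be the first time that $1+X$ hits $\eta$, and consider the rule $a_t=k(1+X_t)^{-1}1_{\{t<\tau\}}$. By It\^o's formula, $(1+X_{t\wedge\tau})^{-q}$ is a bounded $\PP^a$-martingale started at $1$. Hence $v(a)\le k^q$ and $\PP^a(D)\le\PP^a(\tau\le1)\le\eta^q$. So $v_*\le k^q$.

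Given $n$, choose $\delta_0>0$ with $v_{\delta_0}\ge v_*-\frac1{2n}$, and set $F_n=v_*/\delta_0$. Distinguishing whether or not $\PP^a(D)\le\delta_0$, we see that
\[
v(a)+F_n\PP^a(D)\ge v_*-\tfrac1{2n}\qquad\text{for every rule }a.
\]
To extend this bound to controls, apply Lemma \ref{le:density} with $T=1$, $b=a$, $f=-|a|^q$, $g=-F_n1_{\{x<-1\}}$ and $p=p'=0$. The environment consists of a constant $\mu$ and an auxiliary independent Brownian motion $B$, so that every control is a response. Replacing a simple feedback by its barycenter preserves the drift and does not increase the cost, and freezing the path of $B$ then gives a rule. Thus the left side of \eqref{eq:incentive} is at least $v_*-\frac1{2n}$ for every control.

For each $\delta>0$ there is a rule with $\PP^a(D)\le\delta$ and $v(a)\le v_*+\frac1{2n}$. So Lemma \ref{le:enforce} applies with $c_0=v_*+1$. The resulting equilibria satisfy $\E\mu^n_1((-\infty,-1))\le1/n$, whereas $\mu^*_1((-\infty,-1))>0$.
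\end{proof}

\appendix

\section{Control in a random environment}\label{ap:control}

Fix an environment $\mathsf M$. Under a reference measure $\PP^0$, let $X_0\sim\lambda$, $S\sim\mathsf M$ and a Brownian motion $W$ be independent, and let $\FF$ be the completed filtration they generate. By (A.3), the equation
\begin{equation}\label{eq:driftless}
dX_t=\sigma(t,X_t,\mu_t)\,dW_t+\gamma(t,X_t,\mu_t)\,dB_t
\end{equation}
has a pathwise unique strong solution. For a feedback $\Lambda$, write
\[
h_t=(\sigma^{-1}b)(t,X_t,\mu_t,\Lambda(t,X,S)),\qquad Z^\Lambda=\EE\Big(\int_0^\cdot h_t\cdot dW_t\Big).
\]
We say that $\Lambda$ has \emph{bounded energy} if $I_0$ is bounded by a constant. The filtration $(\F_t\vee\F^S_T)_{t\le T}$ is called the enlarged filtration.

\begin{lemma}\label{le:wellposed}
Let $\Lambda$ be a feedback.
\begin{enumerate}[(a)]
\item If $\Lambda$ has bounded energy, then $Z^\Lambda$ is a $\PP^0$-martingale in the enlarged filtration, and $\PP^\Lambda=Z^\Lambda_T\,\PP^0$ defines a response with control $\Lambda(t,X,S)$.
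\item Consider any system satisfying Definition \ref{def:response}(1,2) and equation \eqref{eq:state} with control $\Lambda(t,X,S)$. Let $\psi\ge|h|^2$ be a non-anticipative function of $(t,X,S)$ with $\int_0^T\psi_t\,dt<\infty$ a.s.\ in this system, and let $\tau=\inf\{t:\int_0^t\psi_u\,du\ge N\}\wedge T$. Then, for bounded Borel $\Phi$,
\begin{equation}\label{eq:representation}
\E\,\Phi(\tau,X_{\cdot\wedge\tau},S)=\E^0\big[Z^\Lambda_\tau\,\Phi(\tau,X_{\cdot\wedge\tau},S)\big].
\end{equation}
If $\Lambda$ has bounded energy, then $(X,S)$ has the same law as under $\PP^\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau_N$ be the first time that $\int_0^t|h|^2$ reaches $N$, capped at $T$. The stopped exponential is a martingale in the enlarged filtration, so $(X_0,S)$ has the same law under $Z^\Lambda_{\tau_N}\PP^0$ as under $\PP^0$. Under these measures, the estimate \eqref{eq:H} on $[0,\tau_N]$ shows that $\int_0^{\tau_N}|h|^2$ is bounded in probability, uniformly in $N$. Hence $\E^0[Z^\Lambda_{\tau_N}1_{\{\tau_N<T\}}]\to0$, and $\E^0Z^\Lambda_T=1$. Girsanov's theorem, applied in both filtrations, gives properties (1), (2) and (4) with the Brownian motion $W-\int_0^\cdot h_t\,dt$. If $\xi$ is bounded and $\F_t$-measurable, then $\E^\Lambda[\xi\,|\,\F^S_T]=\E^0[Z^\Lambda_t\xi\,|\,\F^S_T]$. This is $\F^S_t$-measurable, because $(X_0,W)$ is independent of $S$ under $\PP^0$. So (3) holds.

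(b) Let $\PP'=\EE(-\int_0^\cdot h_t\cdot dW_t)_\tau\,\PP$ and $W'=W+\int_0^{\cdot\wedge\tau}h_t\,dt$. Under $\PP'$, the pair $(W',B)$ is an $\FF$-Brownian motion, $W'$ is a Brownian motion in the enlarged filtration, and the law of $(X_0,S)$ is unchanged. Thus $(X_0,S,W')$ has the same law as $(X_0,S,W)$ under $\PP^0$. By pathwise uniqueness, $X$ agrees up to $\tau$ with the strong solution $X'$ of \eqref{eq:driftless} driven by $(W',B)$. On $\{\tau<T\}$ we have $\int_0^\tau\psi=N$, so $\tau$ is unchanged if it is computed from $X'$. Since $d\PP/d\PP'=\EE(\int_0^\cdot h_t\cdot dW'_t)_\tau$, we get \eqref{eq:representation}. For the last claim, take $\psi=|h|^2$, restrict to $\{\tau=T\}$, and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:density}]
Take a response with reward $J>-\infty$. By \eqref{eq:H}, $\E H_0^q<\infty$, and so the running and terminal rewards are absolutely integrable. We find simple feedbacks with reward at least $J-\epsilon$, for any $\epsilon>0$. The continuity of $g$ is never used.

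\step{1} We reduce to a feedback. By disintegration, there is a feedback $\bar\Lambda$ with $\bar\Lambda(t,X,S)=\E[\Lambda_t\,|\,\F^{X,S}_t]$ for a.e.\ $t$. By Definition \ref{def:response}(3), this also equals $\E[\Lambda_t\,|\,\F^X_t\vee\F^S_T]$. The process
\[
\bar W_t=\int_0^t\sigma^{-1}\big(dX_u-b(u,X_u,\mu_u,\bar\Lambda_u)\,du-\gamma\,dB_u\big)
\]
is $\FF^{X,S}$-adapted. It differs from $W$ by the time integral of a process whose value at $u$ has zero conditional mean given $\F^X_u\vee\F^S_T$. It is therefore a martingale in $(\F^X_t\vee\F^S_T)_{t\le T}$. By L\'evy's theorem, $(S,\bar W,X,\bar\Lambda)$ is a response in the filtration $\FF^{X,S}$, and its reward is $J$. So we may assume that $\Lambda$ is a feedback.

\step{2} We reduce to bounded energy. Let
\[
\psi_t=\int_A\big(|\sigma^{-1}b|^2+|f|+|a|^q\big)\,\Lambda_t(da),
\]
and let $\tau_N$ be the corresponding stopping time in Lemma \ref{le:wellposed}(b). Define a feedback $\Lambda^N$, of bounded energy, to equal $\Lambda$ while $\int_0^t\psi<N$ and $\delta_{a_0}$ afterward. By \eqref{eq:representation} and optional stopping, $(\tau_N,X_{\cdot\wedge\tau_N},S)$ has the same law under $\PP^{\Lambda^N}$ as in the given response. By \eqref{eq:lower},
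\[
J(\Lambda^N)\ge\E\Big[\int_0^{\tau_N}f(t,X_t,\mu_t,\Lambda_t)\,dt+g(X_T,\mu_T)1_{\{\tau_N=T\}}\Big]-C\,\E\big[(H_0+\Theta)^q1_{\{\tau_N<T\}}\big].
\]
In the given response, a.s.\ $\tau_N=T$ for large $N$. So the right side tends to $J$, by dominated convergence.

\step{3} We record a semicontinuity property. Let $\Lambda^j$ and $\Lambda$ be feedbacks with a common energy bound. Suppose that $\int_0^T|h^j-h|^2dt\to0$ and $R^j_0\to R_0$ in $\PP^0$-probability, and that $R^j_0\ge-C(H_0+\Theta)^q$. Then
\begin{equation}\label{eq:lsc}
\liminf_jJ(\Lambda^j)\ge J(\Lambda).
\end{equation}
Indeed, $Z^{\Lambda^j}_T\to Z^\Lambda_T$ in probability, and all these variables have mean one. Fatou's lemma gives $\liminf_j\E^{\Lambda^j}[R^j_0\vee(-k)]\ge J(\Lambda)$ for each $k$. The error due to this truncation is small uniformly in $j$. This follows from \eqref{eq:H}, because $w(X_0)$ and $\Theta$ have fixed laws with finite $q$-th moments and $U_0$ has bounded moments of all orders.

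\step{4} Fix $N$, and apply \eqref{eq:lsc} three times, starting from $\Lambda^N$. First, move the mass outside $\{|a|\le j\}$ to $a_0$. The hypotheses of Step 3 follow from dominated convergence, (A.5), and $\int_0^{\tau_N}\psi\le N$. This reduces the problem to a feedback supported in a compact set $K$. Second, push this feedback forward by Borel maps from $K$ to finite subsets of $K$ which converge uniformly to the identity. Now the hypotheses follow from (A.2) and (A.5). This leaves a feedback $\sum_l\pi_l\delta_{a_l}$, where $\pi$ is a Borel function of $(t,X_{\cdot\wedge t},S_{\cdot\wedge t})$ with values in the simplex. Third, by Lusin's theorem, Tietze's theorem and projection onto the simplex, $\pi$ is the limit in $dt\otimes\PP^0$-measure of continuous simplex-valued functions of the same variables. These define simple feedbacks, and (A.5) again gives the hypotheses of Step 3.
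\end{proof}

\section{Markovian equilibria}

We prove Corollary \ref{co:Markov} by the projection argument of \cite[Proposition 2.2]{Lacker20}. It rests on the mimicking theorem \cite[Corollary 3.7]{BS}: if the drift and the diffusion matrix of an It\^o process are $dt\otimes d\PP$-integrable, then the Markovian SDE whose drift and diffusion matrix are their conditional expectations given the current state has a weak solution with the same time marginals.

\begin{proof}[Proof of Corollary \ref{co:Markov}]
View $\M_n$ as a subset of the linear growth class. The proof of Theorem \ref{th:main} uses the Nash inequality only for compact-valued deviations, and for deviations which switch from $\alpha^k$ to $a_0$. Any such $\beta$ satisfies $|\beta_t|\le C\max_jw(X^j_t)$, where in this proof $C$ may depend on $n$ and $\beta$. It suffices to find $\widehat\beta\in\M_n$ with $J^n_k(\beta,\bm\alpha^{-k})\le J^n_k(\widehat\beta,\bm\alpha^{-k})$.

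Let $\Lambda(t,\bm x)$ be the conditional law of $\beta_t$ given $\bm X_t=\bm x$, under the profile $(\beta,\bm\alpha^{-k})$. Choose it to be supported in $\{|a|\le C\max_jw(x^j)\}$. As in Step 3 of the proof of Proposition \ref{pr:dynamics}, select a Borel function $\widehat\beta(t,\bm x)$ which gives player $k$ the same drift as $\Lambda(t,\bm x)$, and at least the same running reward. The upper and lower bounds on $f$ imply that $\widehat\beta\in\M_n$. By the mimicking theorem, the state equation of $(\widehat\beta,\bm\alpha^{-k})$ has a weak solution with the same time marginals as $\bm X$ under $(\beta,\bm\alpha^{-k})$. This equation is unique in law by Girsanov's theorem, since the driftless system is Lipschitz and the drift is locally bounded. The desired inequality follows.
\end{proof}

\end{document}
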